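\documentclass[10pt]{amsart}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\def\cFrac#1#2{%
  \begin{array}{@{}c@{}}\multicolumn{1}{c|}{#1}\\%
  \hline\multicolumn{1}{|c}{#2}\end{array}\;}

\newcommand{\LL}{\mathcal{L}}

\title[Hankel determinants of the Euler numbers: short proofs]{Short proofs
for the Hankel continued fraction and the Hankel determinants of the
Euler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Euler numbers are the successive derivatives of $y=\tan(t)+\sec(t)$ at
the origin. Han found the Hankel continued fraction of their ordinary
generating function, and deduced from it their Hankel determinants, one in four
of which is zero. We derive both results directly from the equation
$2y'=1+y^2$, by working with the powers of $y-1$. The continued fraction is
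read off from the derivative of $(y-1)^m$, without any contraction. The
determinants are evaluated without any continued fraction: row operations
reduce them to a tridiagonal determinant equal to $2^{n/2}\cos(n\pi/4)$.
\end{abstract}

\maketitle

\section{Introduction}

The {\it Euler numbers} $(E_n)_{n\geq 0}=(1,1,1,2,5,16,61,272,\ldots)$ are
the coefficients of the exponential series
\begin{equation}\label{eq:y}
	y(t):=\tan(t)+\sec(t)=\sum_{n\geq 0}E_n\frac{t^n}{n!}.
\end{equation}
Their {\it Hankel determinants} are $H_n=\det(E_{i+j})_{0\leq i,j\leq n-1}$,
with $H_0=1$. Continued fractions for the subsequences $(E_{2n})$ and
$(E_{2n+1})$ have been known since Stieltjes; see \cite{Flajolet1980}.
The full sequence has no Jacobi continued fraction, because $H_2=0$.
Han \cite{Han2020} showed that it nevertheless has an explicit Hankel continued
fraction, a notion recalled in Section~\ref{sec:CF}. His main results are the
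next two theorems.

\begin{Theorem}[Han]\label{th:H}
The ordinary generating function of the Euler numbers has the Hankel
continued fraction
\begin{align}
	\sum_{n\geq 0}E_nx^n
	&=\cFrac{a_1}{b_1}+\cFrac{a_2}{b_2}+\cFrac{a_3}{b_3}+\cdots\label{eq:H}\\
	&=\cFrac{1}{1-x}-\cFrac{x^3}{1-2x-4x^2}-\cFrac{9x^3}{1-5x}
	-\cFrac{4x^2}{1-7x}-\cdots,\nonumber
\end{align}
where $a_1=1$ and, for $k\geq 0$,
\begin{align*}
	b_{3k+1}&=1-(6k+1)x, & a_{3k+2}&=-(4k+1)^2(2k+1)x^3,\\
	b_{3k+2}&=1-2(2k+1)x-4(2k+1)^2x^2, & a_{3k+3}&=-(4k+3)^2(2k+1)x^3,\\
	b_{3k+3}&=1-(6k+5)x, & a_{3k+4}&=-4(k+1)^2x^2.
\end{align*}
\end{Theorem}

\begin{Theorem}[Han]\label{th:Det}
For every $k\geq 0$, with empty products equal to $1$,
\begin{align*}
	H_{4k+1}&=(-1)^{k}\frac{(2k)!^2}{2^{4k(2k-1)}}\prod_{j=1}^{2k-1}(2j+1)!^4,\\
	H_{4k+2}&=0,\\
	H_{4k+3}&=(-1)^{k+1}\frac{(2k+1)!^2}{2^{4k(2k+1)}}\prod_{j=1}^{2k}(2j+1)!^4,\\
	H_{4k+4}&=(-1)^{k+1}\frac{(2k+1)!^2(4k+3)!^2}{2^{2(2k+1)^2}}
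	\prod_{j=1}^{2k}(2j+1)!^4.
\end{align*}
\end{Theorem}

The proof in \cite{Han2020} has several stages. Permutation statistics and a
theorem of Flajolet \cite{Flajolet1980} first give the Jacobi continued fraction
of the shifted sequence,
\begin{equation}\label{eq:J}
	\sum_{n\geq 0}E_{n+1}x^n=
	\cFrac{1}{1-x}-\cFrac{x^2}{1-2x}-\cFrac{3x^2}{1-3x}-\cFrac{6x^2}{1-4x}-\cdots,
\end{equation}
which is also found in \cite{JosuatVerges2014, Sokal2020} and can be traced
to Stieltjes (see \cite{Sokal2020}). An auxiliary fraction with six
families of coefficients is then linked to \eqref{eq:J} by infinitely many
contractions, and to \eqref{eq:H} by an even contraction. Lastly,
Theorem~\ref{th:Det} is extracted from \eqref{eq:H} by the general determinant
formula of \cite{Han2016}. Recently Han and Yang
\cite[Section 10.3]{HanYang2026} gave a shorter proof of Theorem~\ref{th:Det}.
It is an application of their general formulas, which express the shifted
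Hankel determinants of a series through its continued fraction.

\medskip

The proofs given here use no known continued fraction and no general formula
for Hankel determinants. All we need to know about the Euler numbers is that
$y(0)=1$ and $2y'=1+y^2$. In terms of $z:=y-1=t+\cdots$, this reads
\begin{equation}\label{eq:Riccati}
	z'=1+z+\frac{z^2}{2}.
\end{equation}
The determinants come out in the following form, which merges the four cases
of Theorem~\ref{th:Det} and accounts for the zeros.

\begin{Theorem}\label{th:Cos}
For every $n\geq 0$,
\begin{equation}\label{eq:Cos}
	H_n=d_n\prod_{i=0}^{n-1}\frac{i!^2}{2^i},
	\qquad\text{where}\quad d_n=2^{n/2}\cos\frac{n\pi}{4}.
\end{equation}
\end{Theorem}

Section~\ref{sec:CF} fixes the notation. In Section~\ref{sec:Der} we
differentiate the powers of $z$ and find the coefficients of \eqref{eq:H}.
The three theorems are proved in Section~\ref{sec:Proofs}.

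\smallskip

{\it Remark 1}. The two arguments are independent. The proof of
Theorems~\ref{th:Cos} and~\ref{th:Det} can be read immediately after
\eqref{eq:Riccati}.

\smallskip

{\it Remark 2}. The tools are classical. Proving a continued fraction by a
three-term recurrence (Lemma~\ref{lem:Euler}) is the method of Euler and Gauss,
surveyed by Sokal \cite{Sokal2023}. Obtaining such recurrences from Laplace
transforms of powers of trigonometric functions goes back to Stieltjes
\cite{Stieltjes1889} and Rogers \cite{Rogers1907}; rule \eqref{eq:rule} below is
the one that yields \eqref{eq:J} in this way. Writing the derivatives of the
tangent as polynomials in the tangent is the device of Knuth--Buckholtz
\cite{Knuth1967} and Hoffman \cite{Hoffman1995}, and Hankel determinants were
treated as determinants of successive derivatives by Radoux \cite{Radoux1992},
among others. The tridiagonal determinant in Section~\ref{sec:Proofs} is the
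counterpart of the continuants in the formula of \cite{HanYang2026} for the
Hankel determinants of $c+xf(x)$. What we add is the family \eqref{eq:phi}, which
leads to \eqref{eq:H} in one step, and the direct reduction of $H_n$ to a
matrix whose entries are $0$, $1$ and $2$.

\section{Definitions and properties of the continued fractions}\label{sec:CF}

All series are formal, with rational coefficients. The value of a continued
fraction is the coefficientwise limit of its convergents. Following
\cite{Han2016}, we call it a {\it Hankel continued fraction} if it has the shape
\begin{equation*}
	\cFrac{v_0x^{k_0}}{1+xu_1(x)}
	-\cFrac{v_1x^{k_0+k_1+2}}{1+xu_2(x)}
	-\cFrac{v_2x^{k_1+k_2+2}}{1+xu_3(x)}-\cdots
\end{equation*}
with nonzero constants $v_j$, integers $k_j\geq 0$, and polynomials $u_j$ of
degree at most $k_{j-1}$. The fraction \eqref{eq:H} has this shape, with
$(k_0,k_1,k_2,\ldots)=(0,1,0,\ 0,1,0,\ \ldots)$. So only its value has to be
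determined.

\begin{Lemma}\label{lem:Euler}
Let $g_0=1$. For $j\geq 1$, let $g_j$, $b_j$, $a_{j+1}$ be power series in $x$
with constant terms $1$, $1$, $0$ respectively, such that
\begin{equation}\label{eq:three}
	b_jg_j=g_{j-1}-a_{j+1}g_{j+1}.
\end{equation}
Then
\begin{equation*}
	g_1=\cFrac{1}{b_1}+\cFrac{a_2}{b_2}+\cFrac{a_3}{b_3}+\cdots.
\end{equation*}
\end{Lemma}

\begin{proof}
The quotients $r_j=g_j/g_{j-1}$ satisfy $r_1=g_1$ and
$r_j=1/(b_j+a_{j+1}r_{j+1})$. Iterating $n$ times and replacing $r_{n+1}$ by $0$
gives the $n$th convergent. Each map $r\mapsto 1/(b_j+a_{j+1}r)$ turns a
congruence modulo $x^s$ into a congruence modulo $x^{s+1}$. Hence this
convergent agrees with $g_1$ modulo $x^n$.
\end{proof}

We write $D=d/dt$, and let $\LL$ be the {\it formal Laplace transformation},
which sends $\sum c_nt^n/n!$ to $\sum c_nx^n$. By definition,
\begin{equation}\label{eq:Laplace}
	\LL(Df)=\frac{\LL(f)-f(0)}{x}.
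\end{equation}

\section{Derivatives of the powers of $\tan(t)+\sec(t)-1$}\label{sec:Der}

Put $p_m=z^m/m!$ for $m\geq 0$, and $p_{-1}=0$. By \eqref{eq:Riccati},
\begin{equation}\label{eq:rule}
	Dp_m=p_{m-1}+m\,p_m+\frac{m(m+1)}{2}\,p_{m+1}\qquad(m\geq 0).
\end{equation}
For $k\geq 0$ define
\begin{equation}\label{eq:phi}
	\phi_{3k}=p_{4k-1}+2k\,p_{4k},\quad
	\phi_{3k+1}=p_{4k}+(4k+1)\,p_{4k+1},\quad
	\phi_{3k+2}=p_{4k+2}.
\end{equation}
In particular $\phi_0=0$ and $\phi_1=1+z=y$.

\begin{Lemma}\label{lem:phi}
For every $k\geq 0$,
\begin{align}
	\bigl(D-(6k+1)\bigr)\phi_{3k+1}
	&=\phi_{3k}+(4k+1)^2(2k+1)\,\phi_{3k+2},\label{eq:1}\\
	\bigl(D^2-(4k+2)D-(4k+2)^2\bigr)\phi_{3k+2}
	&=\phi_{3k+1}+(4k+3)^2(2k+1)\,\phi_{3k+3},\label{eq:2}\\
	\bigl(D-(6k+5)\bigr)\phi_{3k+3}
	&=\phi_{3k+2}+4(k+1)^2\,\phi_{3k+4}.\label{eq:3}
\end{align}
\end{Lemma}

\begin{proof}
Write out \eqref{eq:rule} for the four residues of $m$ modulo $4$:
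\begin{align}
	Dp_{4k}&=\phi_{3k}+2k\,\phi_{3k+1},\tag{a}\\
	Dp_{4k+1}&=\phi_{3k+1}+(4k+1)(2k+1)\,\phi_{3k+2},\tag{b}\\
	Dp_{4k+2}&=p_{4k+1}+(4k+2)\,p_{4k+2}+(4k+3)(2k+1)\,p_{4k+3},\tag{c}\\
	Dp_{4k+3}&=\phi_{3k+2}+(4k+3)\,\phi_{3k+3}.\tag{d}
\end{align}
Adding $4k+1$ times (b) to (a) gives \eqref{eq:1}.
Differentiating (c) and substituting (b) and (d) gives \eqref{eq:2}, since
$(4k+1)(2k+1)+(4k+3)(2k+1)=(4k+2)^2$.
Adding to (d) the identity (a), taken at $k+1$ and multiplied by $2k+2$,
gives \eqref{eq:3}.
\end{proof}

\section{Proofs of Theorems \ref{th:H}, \ref{th:Det} and \ref{th:Cos}}
\label{sec:Proofs}

\begin{proof}[Proof of Theorem \ref{th:H}]
Since $p_m=t^m/m!+\cdots$, we may write, for $k\geq 0$,
\begin{equation*}
	\LL(\phi_{3k+1})=x^{4k}g_{3k+1},\quad
	\LL(\phi_{3k+2})=x^{4k+2}g_{3k+2},\quad
	\LL(\phi_{3k+3})=x^{4k+3}g_{3k+3},
\end{equation*}
where each $g_j$ is a power series with constant term $1$. Note that
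$g_1=\LL(y)=\sum E_nx^n$, and set $g_0=1$.

For $j\geq 2$, both $\phi_j$ and $D\phi_j$ vanish at $t=0$, so that by
\eqref{eq:Laplace} the operator $D$ becomes division by $x$. Apply $\LL$ to
\eqref{eq:1}, \eqref{eq:2}, \eqref{eq:3}, and divide by $x^{4k-1}$, $x^{4k}$,
$x^{4k+2}$ respectively. The result is
\begin{align*}
	b_{3k+1}\,g_{3k+1}&=g_{3k}+(4k+1)^2(2k+1)x^3\,g_{3k+2},\\
	b_{3k+2}\,g_{3k+2}&=g_{3k+1}+(4k+3)^2(2k+1)x^3\,g_{3k+3},\\
	b_{3k+3}\,g_{3k+3}&=g_{3k+2}+4(k+1)^2x^2\,g_{3k+4}.
\end{align*}
The only case not covered is \eqref{eq:1} with $k=0$. There $\phi_0=0$ and
$\phi_1(0)=1$, so we get $(g_1-1)/x-g_1=x^2g_2$. As $g_0=1$, this is again the
first line. Thus \eqref{eq:three} holds for all $j\geq 1$, and
Lemma~\ref{lem:Euler} gives \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Cos}]
We may assume $n\geq 1$. For power series $f_0,\ldots,f_{n-1}$ in $t$, let
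$W(f_0,\ldots,f_{n-1})=\det\bigl(f_i^{(j)}(0)\bigr)_{0\leq i,j\leq n-1}$ be
their Wronskian at the origin. Then $H_n=W(y,y',\ldots,y^{(n-1)})$.

Put $q=2z'=2+2z+z^2$. For $i\geq 1$ we have $y^{(i)}=qP_i(z)$, where
$P_1=\frac12$ and $P_{i+1}=\frac12\frac{d}{dz}(qP_i)$. So $P_i$ is a polynomial
of degree $i-1$ with leading coefficient $i!/2^i$, and row operations give
\begin{equation*}
	H_n=W(1+z,\ q,\ zq,\ \ldots,\ z^{n-2}q)\,\prod_{i=0}^{n-1}\frac{i!}{2^i}.
\end{equation*}
As $z^n=t^n+\cdots$, the term $z^n$ of the last series does not affect $W$ and
can be dropped. The $n$ series then become linear combinations of
$1,z,\ldots,z^{n-1}$, with the $n\times n$ coefficient matrix
\begin{equation*}
	T_n=\begin{pmatrix}
		1&1& & & \\
		2&2&1& & \\
		 &2&2&\ddots& \\
		 & &\ddots&\ddots&1\\
		 & & &2&2
	\end{pmatrix}.
\end{equation*}
Their Wronskian is therefore $\det T_n\cdot W(1,z,\ldots,z^{n-1})$. The last
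factor is a triangular determinant, equal to $\prod_{i=0}^{n-1}i!$. Finally,
$\det T_0=\det T_1=1$, and expansion along the last row gives
$\det T_n=2\det T_{n-1}-2\det T_{n-2}$ for $n\geq 2$. The numbers $d_n$ have the
same initial values and satisfy the same recurrence, so $\det T_n=d_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Det}]
This is a rewriting of \eqref{eq:Cos}. We have
\begin{equation*}
	(d_{4k+1},\,d_{4k+2},\,d_{4k+3},\,d_{4k+4})=(-4)^k\cdot(1,\,0,\,-2,\,-4),
\end{equation*}
whence $H_{4k+2}=0$. Pairing the factorials by $(2j-1)!\,(2j)!=2j\,(2j-1)!^2$
gives $\prod_{i=0}^{2m}i!=2^m\,m!\prod_{j=1}^{m-1}(2j+1)!^2$, so that
\begin{equation*}
	H_{2m+1}=d_{2m+1}\,\frac{m!^2}{2^{m(2m-1)}}\prod_{j=1}^{m-1}(2j+1)!^4.
\end{equation*}
The cases $m=2k$ and $m=2k+1$ are the formulas for $H_{4k+1}$ and $H_{4k+3}$.
Since $d_{4k+4}=2d_{4k+3}$, we also have
$H_{4k+4}=H_{4k+3}\,(4k+3)!^2/2^{4k+2}$. This is the last formula, because
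$4k(2k+1)+4k+2=2(2k+1)^2$.
\end{proof}

\end{document}
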